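# Noetherian Hilbert schemes of points: infinite intersections and beyond

Claude

*Autonomous unpublished manuscript*

**Abstract.** Skjelnes and Walter proved that the Hilbert schemes of points of a local ring of a projective scheme are noetherian, by writing them as infinite intersections of open subschemes. We replace their hypothesis by the intrinsic condition that $Y\times_SY$ be noetherian. This condition is necessary and sufficient for the Hilbert schemes of $Y$ to be noetherian after every noetherian base change. We then go beyond infinite intersections. For a class of algebras lying between a ring of finite type and its completion, we prove that $\operatorname{Hilb}^n$ is noetherian if and only if an Ax–Schanuel inequality holds. This gives local rings of every positive dimension that are not essentially of finite type, but all of whose Hilbert schemes of points are noetherian.

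## 1. Introduction

For a separated $S$-scheme $Y$, let $\operatorname{Hilb}_Y$ be the functor of closed subschemes of $Y\times_ST$ that are proper, flat and finitely presented over $T$. Let $\operatorname{Hilb}^n_Y$ be the subfunctor of those that are finite of degree $n$.

### Known results

Let $X\to S$ be a projective morphism of noetherian schemes and let $P\in X$. Skjelnes and Walter [SW], extending work of Laksov and Skjelnes on the affine line, proved that
$$\operatorname{Hilb}^n_{\operatorname{Spec}\mathcal O_{X,P}}=\bigcap_{U\ni P}\operatorname{Hilb}^n_U$$
and that this is a noetherian scheme. They also treated intersections of non-vanishing loci of sections of line bundles.

The *representability* assertion has since been proved without finiteness hypotheses.

* $\operatorname{Hilb}^n_Y$ is a scheme if $Y$ is affine (Nori; Gustavsen–Laksov–Skjelnes [GLS]), and more generally if every finite subset of $Y$ lies in an affine open [R1, Theorem 2.4].
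* $\operatorname{Hilb}^n_Y$ is always a separated algebraic space (Rydh [R1]).
* The same holds for $\operatorname{Hilb}_Y$ (Hall–Rydh [HR]).

These theorems do not say when the resulting spaces are *noetherian*. To my knowledge, the available noetherianity results all come from realizing $Y$ as an intersection of open subschemes of a scheme of finite type. We determine exactly how far that method reaches, and then prove noetherianity where it does not apply.

### New results

Call a morphism *pro-open* if it is a quasi-compact flat monomorphism. The pro-open subschemes of a noetherian scheme are exactly those intersections of open subschemes, in the sense of [SW], that are quasi-compact schemes (Lemma 2.1).

Say that a noetherian scheme $S$ satisfies (N) if every integral $S$-scheme of finite type has a nonempty normal open subscheme. Quasi-excellent schemes satisfy (N).

**Theorem A.** *Let $S$ be noetherian and let $Y$ be a noetherian scheme, separated over $S$. Assume that $Y$ is local or that $S$ satisfies* (N). *The following are equivalent.*

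* (a) *$Y\times_SY$ is noetherian.*
* (b) *$Y$ is pro-open in a separated $S$-scheme $X$ of finite type.*
* (c) *$\operatorname{Hilb}^n_Y\times_ST$ is noetherian for all $n$ and all noetherian $S$-schemes $T$.*
* (d) *$\operatorname{Hilb}^n_{Y\times\mathbb A^1}$ is noetherian for some $n\ge2$.*

*In that case $\operatorname{Hilb}_Y=\bigcap_U\operatorname{Hilb}_U$, where $U$ runs over the open neighbourhoods of $Y$ in $X$, and this space is locally noetherian. If $X$ is quasi-projective, the part with any fixed Hilbert polynomial is a noetherian scheme.*

*Suppose moreover that $S=\operatorname{Spec}k$ for a field $k$ of characteristic $0$, that $Y$ is normal and integral, and that*
$$\dim\mathcal O_{Y,y}+\operatorname{trdeg}_k\kappa(y)=\operatorname{trdeg}_kk(Y)\qquad\text{for all }y\in Y.\tag{1}$$
*Then* (a)–(d) *are also equivalent to:*

* (e) *$\operatorname{Hilb}^2_Y$ is noetherian.*

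Without (1), new noetherian Hilbert schemes appear. Let $k$ be algebraically closed of characteristic $0$. Let $X=\operatorname{Spec}B$ be of finite type over $k$, and let $x\in B$ be neither a unit nor a zero divisor. Write $\widehat B$ for the $x$-adic completion, and let $f=(f_1,\dots,f_e)\in\widehat B^{\,e}$.

An *arc of degree $c$* is a closed subscheme $Z\subset X_{k[[u]]}$, finite and flat of degree $c$ over $k[[u]]$, such that $x$ is nilpotent on its special fibre and invertible on its generic fibre. The $f_i$ define functions on $Z$. The graph of $f$ over the generic fibre is a $k((u))$-point of $\operatorname{Hilb}^c_{X\times\mathbb A^e}$. Let $k(Z,f)\subset k((u))$ be the residue field of its image. Consider the condition
$$\operatorname{trdeg}_kk(Z,f)\ \ge\ ec+1\quad\text{for every arc $Z$ of degree $c$.}\tag{AS$_c$}$$

**Theorem B.** *Let $A$ be a $B$-algebra and let $y_1,\dots,y_e\in A$. Assume that:*

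1. *$A$ is a filtered colimit of smooth $B$-algebras;*
2. *$B/xB\to A/xA$ is an isomorphism;*
3. *$A[1/x]$ is a localization of an étale algebra over the polynomial ring $B[y_1,\dots,y_e]$.*

*Let $f_i$ be the image of $y_i$ in $\widehat A=\widehat B$. Then $\operatorname{Hilb}^n_{\operatorname{Spec}A/k}$ is a noetherian scheme if and only if $(\mathrm{AS}_c)$ holds for $1\le c\le n$.*

The case $n=1$ is a version of the noetherian flatness criterion of Heinzer, Rotthaus and Wiegand [HRW]. The idea of testing noetherianity by flatness of the map to a completion comes from their work.

**Theorem C.** *Take the base field to be $\mathbb C$.*

1. *Let $P$ be a closed point of a variety $X$ of positive dimension. There is a noetherian local ring $\mathcal O'\supset\mathcal O_{X,P}$, with the same completion, such that $\operatorname{Hilb}^n_{\operatorname{Spec}\mathcal O'}$ is noetherian for every $n$, while $\mathcal O'\otimes_{\mathbb C}\mathcal O'$ is not noetherian. In particular, $\operatorname{Spec}\mathcal O'$ is not an intersection of open subschemes of any scheme of finite type.*
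2. *For every $N\ge1$ there is a discrete valuation ring with residue field $\mathbb C$ whose $\operatorname{Hilb}^n$ is noetherian exactly for $n\le N$.*
3. *Let $j$ be the modular function, let $\tau$ lie in the upper half-plane, and put $V=\mathbb C(x,j(\tau+x))\cap\mathbb C[[x]]$. Then $\operatorname{Hilb}^n_{\operatorname{Spec}V}$ is noetherian exactly for $n\le1$ if $\tau$ is imaginary quadratic, and exactly for $n\le3$ otherwise.*

The contributions of this paper are the equivalences in Theorem A, and Theorems B and C. Section 2 follows quickly from [L] and [HR]. Section 3 belongs to the theory of noetherian monomorphisms developed by Ferrand [F1, F2] and may overlap with it. I give full proofs there and make no priority claim for that section.

## 2. Pro-open subschemes

We use three standard facts about monomorphisms of schemes. They are separated. A monomorphism with a section is an isomorphism. A monomorphism from a nonempty scheme to the spectrum of a field is an isomorphism.

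**Lemma 2.1.** *Let $\iota:Y\to X$ be pro-open. Then $\iota$ is quasi-affine and identifies $Y$ with the intersection of its open neighbourhoods, with structure sheaf $\iota^{-1}\mathcal O_X$. If $X$ is noetherian, so is $Y$.*

*Proof.* The maps on local rings are faithfully flat epimorphisms, hence isomorphisms.

Let $Z\subset Y$ be a closed subscheme, with schematic image $\overline Z\subset X$. Schematic image commutes with the flat base change $\iota$, and $Z\times_XY=Z$. Thus $Z=\iota^{-1}(\overline Z)$. It follows that $\iota$ is a topological embedding, and that $Y$ is noetherian if $X$ is.

If $X$ is affine, the sets $Y\cap D(g)$ therefore form a basis of $Y$. So $\mathcal O_Y$ is ample and $Y$ is quasi-affine. Finally, the image of a flat morphism is stable under generization, hence is an intersection of open sets. ∎

Conversely, an intersection of opens that is a scheme maps to $X$ by a flat monomorphism. Note also that a morphism $T\to X$ factors through a pro-open $Y$ as soon as it does so set-theoretically.

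**Proposition 2.2.** *Let $X$ be separated over $S$ and let $Y\to X$ be pro-open. Then $\operatorname{Hilb}_Y=\bigcap_{U\supset Y}\operatorname{Hilb}_U$, and $\operatorname{Hilb}_Y\to\operatorname{Hilb}_X$ is representable by pro-open morphisms.*

*Proof.* For a family $Z\subset Y_T$, the map $Z\to X_T$ is a proper monomorphism, hence a closed immersion. So $\operatorname{Hilb}_Y$ is the subfunctor of $\operatorname{Hilb}_X$ consisting of families whose projection to $X$ lands in $Y$. This gives the formula.

Fix $T\to\operatorname{Hilb}_X$, with family $Z$. The pullback $T'\to T$ of $\operatorname{Hilb}_Y$ is the Weil restriction of $Z\times_XY$ along $Z\to T$. Weil restriction along a proper, flat, finitely presented morphism preserves quasi-affine morphisms [HR, Theorem 2.3]. So $T'\to T$ is a quasi-affine monomorphism.

Let $t$ be in its image. Then $Z_t$ lands in $Y$. By properness, every point of $Z\times_T\operatorname{Spec}\mathcal O_{T,t}$ specializes into $Z_t$, so it also lands in $Y$. Thus $T'\to T$ has a section, and is an isomorphism, over $\operatorname{Spec}\mathcal O_{T,t}$. Hence it is flat. ∎

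## 3. Factoring a monomorphism

**Proposition 3.1.** *Let $g:Y\to X$ be a monomorphism of noetherian schemes. If $Y$ is local or $X$ satisfies* (N), *then $g$ is a pro-open morphism followed by a finite morphism.*

In the next two lemmas, $X=\operatorname{Spec}B$ with $(B,\mathfrak m)$ local, $y\in Y$ lies over $\mathfrak m$, and $A=\mathcal O_{Y,y}$. Hats denote completions at the maximal ideals. Since $A/\mathfrak mA=B/\mathfrak m$, we have $\widehat A=\widehat B/J$ for some ideal $J$. Put $Y^*=Y\times_B\operatorname{Spec}\widehat B$.

**Lemma 3.2.** *The map $\operatorname{Spec}\widehat A\to Y^*$ is an open and closed immersion. For $Q\in V(J)$, the morphism $g$ is flat at the image of $Q$ if and only if $J_Q=0$.*

*Proof.* The closed subscheme of $Y^*$ defined by $J$ maps to $\operatorname{Spec}\widehat A$ by a monomorphism with a section. It therefore equals $\operatorname{Spec}\widehat A$.

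Let $C$ be the local ring of $Y^*$ at the closed point of this subscheme. Then $C/JC=\widehat A$. As $C$ is a localization of $A\otimes_B\widehat B$, we also have $C/\mathfrak mC=B/\mathfrak m$. Since $\widehat A$ is flat over $A$, the sequence
$$0\to JC/\mathfrak mJC\to C/\mathfrak mC\to\widehat A/\mathfrak m\widehat A\to0$$
is exact. Its last map is an isomorphism and $JC$ is finitely generated, so $JC=0$ by Nakayama's lemma.

Thus $J$ vanishes on an open neighbourhood of that point. This neighbourhood lies in the local scheme $\operatorname{Spec}\widehat A$ and contains its closed point, so it is all of $\operatorname{Spec}\widehat A$.

If $g$ is flat at the image of $Q$, base change now shows that $\widehat B\to\widehat B/J$ is flat at $Q$, so $J_Q=0$. The converse follows from faithful flatness of completion. ∎

**Lemma 3.3.** *Suppose that $B\to D:=\Gamma(Y,\mathcal O_Y)$ is injective and that $g$ is flat at all proper generizations of $y$. Then there is $d\in D$, integral over $B$, such that $Y\to\operatorname{Spec}B[d]$ is flat at $y$.*

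*Proof.* Write $Y^*=\operatorname{Spec}\widehat A\sqcup Y'$. Let $\varepsilon\in D\otimes_B\widehat B=\Gamma(Y^*,\mathcal O)$ be the idempotent of the first piece, and let $J'$ be the kernel of $\widehat B\to\Gamma(Y',\mathcal O)$. Then
$$\widehat B\subset\widehat B[\varepsilon]=\widehat B/J\times\widehat B/J',\qquad \widehat B[\varepsilon]/\widehat B\cong\widehat B/(J+J').$$

Let $Q\supset J$ be a nonmaximal prime. By Lemma 3.2, $J_Q=0$, so all generizations of $Q$ lie in $V(J)$. None of them is in the image of $Y'$, because $Y^*\to\operatorname{Spec}\widehat B$ is injective. Since $Y'$ is quasi-compact, $Q$ is not in the closure $V(J')$ of that image. Therefore $J+J'\supset\mathfrak m^r\widehat B$ for some $r$.

So the class of $\varepsilon$ in $(D/B)\otimes_B\widehat B$ is killed by $\mathfrak m^r$. By flatness, the submodule killed by $\mathfrak m^r$ is
$$(0:_{D/B}\mathfrak m^r)\otimes_B\widehat B=(0:_{D/B}\mathfrak m^r).$$
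Hence there is $d\in D$ with $d-\varepsilon\in\widehat B$.

Now $B[d]\otimes_B\widehat B=\widehat B[\varepsilon]=\widehat A\times\widehat B/J'$. By faithfully flat descent, $B[d]$ is finite over $B$. Its completed local ring at the image of $y$ is $\widehat A$, which proves flatness at $y$. ∎

**Lemma 3.4.** *Under the hypotheses of Proposition 3.1, the flat locus of $g$ is open.*

*Proof.* Suppose first that $Y=\operatorname{Spec}A$ is local. By Lemma 3.2, the inverse image of the flat locus in $\operatorname{Spec}\widehat A$ is open. Openness descends along $\operatorname{Spec}\widehat A\to Y$.

For the other case, we first claim that a dominant monomorphism from an integral noetherian scheme to a normal integral noetherian scheme is flat. If not, choose a nonflat point $y$ all of whose proper generizations are flat. Localize the target at the image of $y$ and apply Lemma 3.3. The function fields agree, so normality gives $d\in B$. This is a contradiction.

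Now assume (N). We may work with a map of rings $B\to A$. The flat locus is stable under generization. By [M, Theorem 24.2], it suffices to show that if it contains $\mathfrak q$, then it contains a nonempty open subset of $V(\mathfrak q)$.

Put $\mathfrak p=\mathfrak q\cap B$. Then $\mathfrak pA_{\mathfrak q}=\mathfrak qA_{\mathfrak q}$, and the finite $A$-module $\operatorname{Tor}_1^B(B/\mathfrak p,A)$ vanishes at $\mathfrak q$. After shrinking, we may assume that $\mathfrak pA=\mathfrak q$, that this Tor module is zero, and that $B/\mathfrak p$ is normal. By the claim, $A/\mathfrak pA$ is flat over $B/\mathfrak p$. The local flatness criterion [M, Theorem 22.3] gives flatness at every point of $V(\mathfrak q)$. ∎

*Proof of Proposition 3.1.* For a coherent $\mathcal O_X$-subalgebra $\mathcal B\subset g_*\mathcal O_Y$, let $U_{\mathcal B}\subset Y$ be the flat locus of the monomorphism $Y\to\operatorname{Spec}\mathcal B$. It is open by Lemma 3.4.

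These sets increase with $\mathcal B$. Indeed, let $y\in U_{\mathcal B}$ have image $z$. The local rings at $y$ and $z$ agree, so $Y\to\operatorname{Spec}\mathcal B$ has a section, and is an isomorphism, over $\operatorname{Spec}\mathcal O_z$. Every larger subalgebra therefore agrees with $\mathcal B$ at $z$.

Since $Y$ is noetherian, we can choose $\mathcal B$ with $U_{\mathcal B}$ maximal. Replace $X$ by $\operatorname{Spec}\mathcal B$. Suppose that $g$ is not flat, and let $y$ be a generic point of the nonflat locus. Lemma 3.3, applied over $\mathcal O_{X,g(y)}$, gives an integral element $d\in(g_*\mathcal O_Y)_{g(y)}$ whose adjunction makes $g$ flat at $y$.

The integral closure of $\mathcal O_X$ in $g_*\mathcal O_Y$ commutes with localization and is the union of its coherent subalgebras. So $d\in\mathcal B'_{g(y)}$ for some coherent subalgebra $\mathcal B'$. By the monotonicity argument, $U_{\mathcal B'}\supset U_{\mathcal B}\cup\{y\}$. This contradicts maximality. ∎

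## 4. Proof of Theorem A

By noetherian approximation [R2, Theorems C and D], we can write $Y=\varprojlim X_i$, where the $X_i$ are separated of finite type over $S$ and the transition maps are affine.

**(a)⇒(b).** The closed subschemes $Y\times_{X_i}Y$ of $Y\times_SY$ form a decreasing family whose schematic intersection is the diagonal. By (a), one of them equals the diagonal. Then $Y\to X_i$ is a monomorphism, and Proposition 3.1 applies.

**(b)⇒(c), (d).** The space $\operatorname{Hilb}^n_X$ is of finite type over $S$ [R1, Theorems 4.1 and 4.4]. Pro-open morphisms are stable under base change, so Proposition 2.2 and Lemma 2.1 give (c). The same argument for $Y\times\mathbb A^1\to X\times\mathbb A^1$ gives (d).

The assertions about $\operatorname{Hilb}_Y$ follow in the same way. Indeed, $\operatorname{Hilb}_X$ is locally of finite type (Artin). For quasi-projective $X$, its part with a fixed Hilbert polynomial is a scheme of finite type (Grothendieck).

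**(c)⇒(a).** Take $n=1$ and $T=Y$.

**(d)⇒(a).** The scheme of ordered $n$-tuples of distinct points of $Y\times\mathbb A^1$ is finite étale over an open subspace of $\operatorname{Hilb}^n_{Y\times\mathbb A^1}$, so it is noetherian. Its open subscheme where the $\mathbb A^1$-coordinates are distinct is faithfully flat over the fibre power $Y^n$. So $Y^n$ is noetherian, and so is its closed subscheme $Y\times_SY$.

**(e)⇒(b)**, under the additional hypotheses. (The implication (c)⇒(e) is trivial.) The families that embed in $X_i$ form an open subspace of $\operatorname{Hilb}^2_Y$, by Nakayama's lemma. These subspaces increase with $i$. They cover, because a finite subscheme over a field embeds in some $X_i$. By quasi-compactness, one of them is the whole space.

For this $i$, let $X$ be the normalization of the schematic image of $Y$ in $X_i$. Then $Y$ maps dominantly to $X$, and no fibre of $Y\to X$ contains a subscheme of length two, even after a field extension.

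Consequently each nonempty fibre is radicial over its base point $z$. In characteristic $0$ it thus has a single point, with residue field $\kappa(z)$. It is noetherian and has no subscheme of length two, so it is $\operatorname{Spec}\kappa(z)$.

Hence $k(X)=k(Y)$, and $\widehat{\mathcal O}_{X,z}\to\widehat{\mathcal O}_{Y,y}$ is surjective whenever $y\mapsto z$. The source is a domain, since $X$ is a normal variety. By (1) the dimensions agree, so this map is an isomorphism. Then $\mathcal O_{X,z}\to\mathcal O_{Y,y}$ is faithfully flat and birational, hence an isomorphism. As $Y\to X$ is injective, it is pro-open. ∎

## 5. Proof of Theorem B

We need two standard flatness criteria. We include proofs because no finite generation is available.

**Lemma 5.1.** *Let $R$ be noetherian and let $C\to\Lambda$ be a map of flat $R$-algebras. It is flat if and only if $C\otimes\kappa(\mathfrak p)\to\Lambda\otimes\kappa(\mathfrak p)$ is flat for all primes $\mathfrak p$ of $R$.*

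*Proof.* Assume that the fibres are flat. Call a $C$-module $M$ *good* if $\operatorname{Tor}_i^C(M,\Lambda)=0$ for all $i>0$. Suppose that some module is not good. Choose an ideal $\mathfrak p\subset R$ maximal among those that kill such a module, say $M$.

The sequences $0\to aM\to M\to M/aM\to0$ show that $\mathfrak p$ is prime. The kernel and cokernel of $M\to M_{\mathfrak p}$ are filtered unions of modules killed by larger ideals, so they are good. By $R$-flatness of $C$ and $\Lambda$,
$$\operatorname{Tor}_i^C(M_{\mathfrak p},\Lambda)=\operatorname{Tor}_i^{C\otimes\kappa(\mathfrak p)}(M_{\mathfrak p},\Lambda\otimes\kappa(\mathfrak p))=0\qquad(i>0).$$
So $M$ is good, a contradiction. The converse is base change. ∎

**Lemma 5.2.** *A map $E\to F$ of regular rings is flat if and only if $\operatorname{ht}(Q\cap E)\le\operatorname{ht}Q$ for all primes $Q$ of $F$.*

*Proof.* Necessity is going-down. Conversely, fix $Q$, put $\mathfrak q=Q\cap E$, and take a regular system of parameters of $E_{\mathfrak q}$. Every prime of $F_Q$ containing these parameters contracts to $\mathfrak q$, so has height at least $\operatorname{ht}\mathfrak q$. They therefore form a regular sequence in $F_Q$. Thus $\operatorname{Tor}_1^{E_{\mathfrak q}}(\kappa(\mathfrak q),F_Q)=0$, and the local flatness criterion applies. ∎

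Put $Y=\operatorname{Spec}A$ and $G_n=\operatorname{Hilb}^n_Y$. Since $A$ is flat over $B$, hypothesis 2 gives $A/x^rA=B/x^rB$ for all $r$.

### Step 1: charts

Let $\operatorname{Spec}R\subset\operatorname{Hilb}^n_X$ be an affine open, with universal family $\mathcal Z$. Let $C$ be the $R$-algebra representing the Weil restriction
$$T\longmapsto\operatorname{Hom}_{B\text{-alg}}(A,\mathcal O_{\mathcal Z}\otimes_RT).$$
Then $\operatorname{Spec}C$ is the open subscheme of $G_n$ consisting of families that embed in $X$ and define a point of $\operatorname{Spec}R$.

Weil restriction commutes with filtered colimits of algebras and preserves smooth and étale maps [R1, Proposition 3.5]. As in [SW], it turns inversion of an element into inversion of its norm. In particular, $C$ is flat over $R$ by hypothesis 1.

Let $t^n+s_1t^{n-1}+\dots+s_n$ be the characteristic polynomial of $x$ on $\mathcal O_{\mathcal Z}$, and put $I=(s_1,\dots,s_n)\subset R$. If $I$ is nilpotent in $T$, then $x$ is nilpotent in $\mathcal O_{\mathcal Z}\otimes T$, so the set above has exactly one element. Hence $C/I^rC=R/I^r$ for all $r$.

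We obtain a map $\varphi:C\to\widehat R$ to the $I$-adic completion. It corresponds to $A\to\widehat B\to\mathcal O_{\mathcal Z}\otimes\widehat R$, which sends $y_i$ to the function defined by $f_i$.

For a maximal ideal $\mathfrak m\supset I$, let $\Lambda$ be the completion of $R_{\mathfrak m}$. The induced map $\varphi_{\mathfrak m}:C\to\Lambda$ is the $\mathfrak mC$-adic completion of $C$. Therefore:

* if $G_n$ is noetherian, every $\varphi_{\mathfrak m}$ is flat;
* if every $\varphi_{\mathfrak m}$ is flat, so is $\varphi$, because the rings $\Lambda$ are the completions of $\widehat R$ at its maximal ideals.

### Step 2: flatness as an inequality

Let $Q$ be a prime of $\Lambda$, with contractions $\mathfrak p\subset R$ and $w_Q\subset C$. Write $\mathcal Z_{\kappa(\mathfrak p)}=Z_0\sqcup Z_1$, with $x$ nilpotent on $Z_0$ and invertible on $Z_1$. Let $c(Q)$ be the length of $Z_1$. This is the largest $i$ with $s_i\notin Q$, where $s_0=1$.

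We claim that $\varphi_{\mathfrak m}$ is flat if and only if
$$\operatorname{trdeg}_k\kappa(w_Q)\ \ge\ e\,c(Q)+\dim\Lambda/Q\qquad\text{for all }Q.\tag{2}$$

The ring $C\otimes\kappa(\mathfrak p)$ is the Weil restriction of $A[1/x]$ along $Z_1$, since $Z_0$ contributes a single point. By hypothesis 3, it is a localization of an étale algebra over a polynomial ring $E$ in $e\,c(Q)$ variables over $\kappa(\mathfrak p)$. The variables are the coordinates of the $y_i$ in a basis of $\mathcal O_{Z_1}$.

The formal fibre $F=\Lambda\otimes_R\kappa(\mathfrak p)$ is regular, since $R$ is excellent. By étaleness, it is flat over $C\otimes\kappa(\mathfrak p)$ if and only if it is flat over $E$. Regarding $Q$ as a prime of $F$, we have
$$\operatorname{ht}(Q\cap E)=e\,c(Q)-\operatorname{trdeg}_{\kappa(\mathfrak p)}\kappa(w_Q),$$
$$\operatorname{ht}_FQ=\operatorname{trdeg}_k\kappa(\mathfrak p)-\dim\Lambda/Q.$$
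The second formula holds because $\Lambda/\mathfrak p\Lambda$ is catenary and equidimensional of dimension $\operatorname{trdeg}_k\kappa(\mathfrak p)$. Lemmas 5.1 and 5.2 now prove the claim. The second formula also shows that (2) holds whenever $c(Q)=0$.

### Step 3: reduction to arcs

Assume $(\mathrm{AS}_c)$ for $c\le n$. We prove (2).

Suppose that it fails, and choose a counterexample $Q$ with $d=\dim\Lambda/Q$ minimal. Then $c=c(Q)\ge1$. So $s_c\in\mathfrak m\setminus Q$, and $d\ge1$.

Suppose that $d\ge2$. The minimal primes over $Q+(s_c)$ are nonmaximal, so some $g\in\mathfrak m$ avoids all of them. Let $Q'$ be minimal over $Q+(g)$. Then $\dim\Lambda/Q'=d-1$ and $s_c\notin Q'$, so $c(Q')=c$. Moreover $g\in w_{Q'}\setminus w_Q$. The transcendence degree of a $k$-domain, when finite, drops strictly modulo a nonzero prime. Hence $Q'$ also violates (2), contradicting minimality.

Thus $d=1$, and the normalization of $\Lambda/Q$ is $k[[u]]$. In $\mathcal Z_{k[[u]]}$, let $Z$ be the schematic closure of the part of the generic fibre where $x$ is invertible. This is an arc of degree $c$. The graph of $f$ over its generic fibre is defined over $\kappa(w_Q)$, so $k(Z,f)\subset\kappa(w_Q)$. Now $(\mathrm{AS}_c)$ gives (2) for $Q$, a contradiction.

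### Step 4: sufficiency

Let $(G_a\times G_{n-a})^{\mathrm{disj}}$ be the open subscheme of disjoint pairs. The union map
$$(G_a\times G_{n-a})^{\mathrm{disj}}\longrightarrow G_n\tag{3}$$
is affine and étale. Indeed, over a family $Z$ it is the scheme of idempotents of rank $a$ in $\mathcal O_Z$.

Assume $(\mathrm{AS}_c)$ for $c\le n$. For each $0\le a\le n$, cover $\operatorname{Hilb}^a_X$ by finitely many affine opens $\operatorname{Spec}R$. By Steps 1–3, the maps $\operatorname{Spec}\widehat R\to G_a$ are flat.

The open subscheme $Y^\circ=\operatorname{Spec}A[1/x]$ of $Y$ is pro-open in an affine $k$-scheme of finite type. By Theorem A, $\operatorname{Spec}\widehat R\times_k\operatorname{Hilb}^{n-a}_{Y^\circ}$ is noetherian. By (3), its open subscheme of disjoint pairs is flat over $G_n$.

These finitely many noetherian schemes cover $G_n$. To see this, decompose a geometric point as $Z_0\sqcup Z_1$, with $x$ nilpotent on $Z_0$ and $Z_1\subset Y^\circ$. Then $Z_0$ embeds in $X$ and gives a point of some $\operatorname{Spec}R/I\subset\operatorname{Spec}\widehat R$. Hence $G_n$ is noetherian, by faithfully flat descent.

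### Step 5: necessity

Suppose that $G_n$ is noetherian, and let $1\le c\le n$. Since $x$ is neither a unit nor a zero divisor in $A$, it is transcendental over $k$ modulo some minimal prime. So $Y$ has infinitely many points over large extension fields of $k$. The flat projection $(G_c\times G_{n-c})^{\mathrm{disj}}\to G_c$ is therefore surjective. Its source is noetherian by (3), so $G_c$ is noetherian.

Let $Z$ be an arc of degree $c$. Use Steps 1 and 2 in degree $c$, with $\mathfrak m$ the point given by the special fibre of $Z$. The arc defines a local map $\Lambda\to k[[u]]$. Its kernel $Q$ satisfies $c(Q)=c$ and $\dim\Lambda/Q=1$. By hypothesis 3, the field $\kappa(w_Q)$ is algebraic over $k(Z,f)$. Since $\varphi_{\mathfrak m}$ is flat, (2) gives $\operatorname{trdeg}_kk(Z,f)\ge ec+1$. ∎

## 6. Proof of Theorem C

Throughout this section $k=\mathbb C$ and $e=1$.

### Generic series

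The following argument uses Ax's method of derivations [A]. The idea that generic series satisfy Schanuel-type inequalities goes back to Zilber's generic functions and Wilkie's Liouville functions.

Fix $N\in\{1,2,\dots,\infty\}$. Call an integer $i\ge1$ *allowed* if $N=\infty$ or $N+1\nmid i$. Let $z=(z_1,\dots,z_d)$, with $d\ge0$, and put
$$f=\sum_{i\text{ allowed},\ |\beta|\le i}a_{i\beta}\,x^iz^\beta\ \in k[z][[x]],\tag{4}$$
where the $a_{i\beta}\in\mathbb C$ are algebraically independent over $\mathbb Q$.

**Lemma 6.1.** *On $\operatorname{Spec}k[x,z]$, the series $f$ satisfies $(\mathrm{AS}_c)$ for every integer $1\le c\le N$.*

*Proof.* Let $Z$ be an arc of degree $c$. Choose a $k[[u]]$-basis of $\mathcal O_Z$ consisting of monomials and containing $1$. Let $h=(h_l)$ list the entries of the matrices of multiplication by $x,z_1,\dots,z_d$. Some $h_l$ is nonconstant, because the determinant of $x$ is a nonzero nonunit.

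For $\alpha=(i,\beta)$, the coordinate vector of $x^iz^\beta$ is $t_\alpha(h)$, where $t_\alpha$ is the vector of integer polynomials obtained by multiplying these matrices in the order written. The coordinate vector of $f$ is $t=\sum a_\alpha t_\alpha(h)$. We have $k(h,t)\subset k(Z,f)$.

The matrix of $x$ is nilpotent modulo $u$. So $t_\alpha$ and its first partial derivatives, evaluated at $h$, tend to zero $u$-adically as $i\to\infty$. Put $L=\sum a_\alpha\,(\partial t_\alpha/\partial h)(h)$. Let $\partial$ be either $d/du$ or a derivation of $k$ extended coefficientwise to $k((u))$. Then
$$\partial t-L\,\partial h=\sum_\alpha\partial(a_\alpha)\,t_\alpha(h).\tag{5}$$

Choose a finitely generated subfield $k_0\subset k$ with
$$\operatorname{trdeg}_{k_0}k_0(h,t)=\operatorname{trdeg}_kk(h,t).$$
Let $F_M=\mathbb Q(a_{i\beta}:i<M)$. The numbers $\operatorname{trdeg}(k_0F_M/F_M)$ are finite and non-increasing, so they stabilize. For large $M$, the $a_{i\beta}$ with $i\ge M$ are therefore algebraically independent over $k_0F_M$. Choose such an $M\ge c$ with $M,\dots,M+c-1$ all allowed. This is possible because $c\le N$.

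Monomials of degree less than $c$ span the algebra of the generic fibre of $Z$, and $x$ is invertible there. So there are indices $\alpha_1,\dots,\alpha_c$ occurring in (4), all with $i\ge M$, such that the $t_{\alpha_\nu}(h)$ form a basis of $k((u))^c$. Choose $k_0$-derivations $\partial_\nu$ of $k$ that send $a_{\alpha_\nu}$ to $1$ and kill all the other $a_\alpha$.

In $\Omega_{k((u))/k_0}$, consider the $c$ components of $dt-L\,dh$. By (5), their pairing with $\partial_1,\dots,\partial_c$ is an invertible matrix, and they are all killed by $d/du$. For nonconstant $h_l$, the form $dh_l$ is not killed by $d/du$. So the components of $dh$ and $dt$ span a space of dimension at least $c+1$. Hence $\operatorname{trdeg}_{k_0}k_0(h,t)\ge c+1$. ∎

### Proof of C(1)

We may assume that $X=\operatorname{Spec}B$. Choose a nonzero $x\in B$ vanishing at $P$, and present $B$ as a quotient of $k[x,z]$. Let $f=\sum_{m\ge0}b_mx^m\in\widehat B$, with $b_m\in B$, be the image of (4) for $N=\infty$. Arcs in $X$ are arcs in affine space, so $f$ satisfies every $(\mathrm{AS}_c)$.

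Form the colimit of polynomial rings
$$A=\varinjlim_m B[v_m],\qquad v_m\longmapsto b_m+xv_{m+1}.$$
Then $A/xA=B/xB$ and $A[1/x]=B[1/x][v_0]$, and $v_0$ maps to $f$ in the completion. By Theorem B, all Hilbert schemes of points of $\operatorname{Spec}A$ are noetherian. In particular, $A$ is noetherian.

Let $\mathcal O'$ be the localization of $A$ at the unique prime over $P$. It has the same completion as $\mathcal O_{X,P}$. Its Hilbert schemes of points are noetherian by Proposition 2.2 and Lemma 2.1.

The ring $\mathcal O'$ is a domain of dimension $\dim X$ with residue field $k$, and its fraction field has transcendence degree $\dim X+1$. So it is not a local ring of a $k$-scheme of finite type. By Theorem A, $\mathcal O'\otimes_k\mathcal O'$ is not noetherian. ∎

### Discrete valuation rings

For $f\in k[[x]]$ transcendental over $k(x)$, put $V_f=k(x,f)\cap k[[x]]$. This is a discrete valuation ring with uniformizer $x$ and residue field $k$. The map $k[x]\to V_f$ is regular, hence a filtered colimit of smooth maps by Néron–Popescu desingularization [St, Tag 07GC]. So Theorem B applies with $B=k[x]$ and $A=V_f$.

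After adjoining a root of $u$, an arc in $\mathbb A^1$ has equation $\prod_{i=1}^r(x-\xi_i)^{m_i}$, with distinct nonzero $\xi_i\in uk[[u]]$. By Hermite interpolation, $(\mathrm{AS}_c)$ says that
$$\operatorname{trdeg}_k k\bigl(\xi_i,\ f^{(l)}(\xi_i):1\le i\le r,\ 0\le l<m_i\bigr)\ \ge\ c+1\tag{6}$$
for all such $\xi_i$ and all positive $m_i$ with $\sum m_i=c$.

### Proof of C(2)

Take (4) with $d=0$ and the given $N$. By Lemma 6.1, (6) holds for $c\le N$. The case $c=1$ shows that $f$ is transcendental over $k(x)$.

Let $\zeta$ be a primitive $(N+1)$-st root of unity. No exponent of $f$ is divisible by $N+1$, so $\sum_{i=0}^Nf(\zeta^iu)=0$. For the $N+1$ series $\zeta^iu$, each with multiplicity one, the left side of (6) is thus at most $N+1$. So $(\mathrm{AS}_{N+1})$ fails. By Theorem B, $V_f$ has the required property. ∎

### Proof of C(3)

Put $f(x)=j(\tau+x)$. This series is transcendental over $\mathbb C(x)$, so $(\mathrm{AS}_1)$ holds.

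Suppose that $\tau$ is imaginary quadratic. Then some nonscalar $\gamma\in\mathrm{GL}_2^+(\mathbb Q)$ fixes $\tau$. Take $\xi_1=u$ and $\xi_2=\gamma(\tau+u)-\tau$. Then $\xi_2\in\mathbb C(u)$, and $f(\xi_1)$ and $f(\xi_2)$ satisfy a modular equation. The left side of (6) equals $2$, so $(\mathrm{AS}_2)$ fails.

Suppose that $\tau$ is not imaginary quadratic. Then $j'(\tau)\ne0$, and the modular polynomials satisfy $\Phi_m(j(\tau),j(\tau))\ne0$ for all $m>1$. So for distinct nonzero $\xi_1,\dots,\xi_r\in u\mathbb C[[u]]$, the series $f(\xi_i)$ are nonconstant and no two of them satisfy an equation $\Phi_m=0$ with $m\ge1$.

Under these conditions, the Ax–Schanuel theorem of Pila and Tsimerman [PT, Theorem 1.3], applied in the differential field $(\mathbb C((u)),d/du)$, states that
$$\operatorname{trdeg}_{\mathbb C}\mathbb C\bigl(\xi_i,f(\xi_i),f'(\xi_i),f''(\xi_i):1\le i\le r\bigr)\ge3r+1.$$
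For $c\le3$, omitting $3r-c$ of these generators gives (6).

Finally, $j$ satisfies an algebraic differential equation of order three, so (6) fails for $r=1$ and $m_1=4$. Theorem B gives the result in both cases. ∎
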